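\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Lift}{\operatorname{Lift}}
\newcommand{\latt}[1]{\langle #1\rangle}

\begin{document}

\title{On maximal groups with free algebras of orthogonal modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there are exactly 16 maximal rational arithmetic groups with a free algebra of modular forms on the type IV domains of dimensions three and four. Four of these algebras appear to be new, and three of the four belong to modular varieties without one-dimensional cusps. In every dimension $n\geq 3$ we determine the rational quadratic spaces, and the lattices $2U\oplus L$, which carry a free algebra. We also deduce a conjecture of Wang from the recent solution of Gurjar's conjecture.
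\end{abstract}

\maketitle

\section{Introduction}
An algebra of automorphic forms is seldom a polynomial ring, and one would like to know all cases in which it is. We study this question for orthogonal groups.

Let $M$ be an even lattice of signature $(n,2)$, $n\geq 3$, with quadratic form $Q(x)=(x,x)/2$. (With this sign, the lattice $2U\oplus L(-1)$ of \cite{Wan21b} is written $2U\oplus L$.) Fix a connected component $\cA(M)$ of
$$
\{Z\in M\otimes\CC : (Z,Z)=0,\ (Z,\bar Z)<0\},
$$
and let $\Orth^+(M)$ be its stabilizer in $\Orth(M)$. By a reflection we mean the reflection $\sigma_r$ in a vector $r$ with $Q(r)>0$. The reflections preserving $M$ generate a subgroup $\Orth_r(M)$ of $\Orth^+(M)$. An \emph{arithmetic group} is a finite index subgroup of some $\Orth^+(M)$. Two such groups are \emph{equivalent} if a similitude of the rational quadratic spaces carries one to the other.

\begin{definition}
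For an arithmetic group $\Gamma$, let $M_k(\Gamma)$ be the space of $\Gamma$-invariant holomorphic functions on $\cA(M)$ which are homogeneous of degree $-k$. The algebra $M_*(\Gamma)=\bigoplus_{k\geq0}M_k(\Gamma)$ is \emph{free} if it is a polynomial ring over $\CC$.
\end{definition}

If $M_*(\Gamma)$ is free, then $\Gamma$ is generated by reflections (see \cite[\S 3]{Wan21a}), and $n\leq 10$ by Vinberg and Shvartsman \cite{VS17}. Wang \cite{Wan21a} proved that exactly 26 subgroups of the groups $\Orth^+(2U\oplus L)$ contain the discriminant kernel and have a free algebra; these algebras are constructed in \cite{WW20,HU22}. In \cite{Wan21b} he found 16 further groups, which do not contain the discriminant kernel, for
\begin{equation}\label{eq:eight}
L=A_1(2),\ A_1(3),\ A_1(4),\ 2A_1(2),\ A_2(2),\ A_2(3),\ A_3(2),\ D_4(2).
\end{equation}
Eleven of them have $n=3$ or $4$, as do most of the later examples of Wang and Williams \cite{WW20b,WW23}. All these lattices contain an isotropic plane. For a group with only point cusps, Kitayama \cite{Kit10} determined the ring of modular forms of a non-split symplectic group of discriminant 6. Recently Li and Wang \cite{LW26} proved that only finitely many arithmetic groups have a free algebra, up to conjugation.

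Our main theorem finds the maximal groups for $n=3,4$, with no hypothesis on the lattice or the group. Put
$$
K_3=A_2\oplus\latt{-4},\qquad
K_4=\begin{pmatrix}2&-1&-2&0\\-1&2&0&-2\\-2&0&4&-2\\0&-2&-2&4\end{pmatrix}.
$$
These are anisotropic lattices of signatures $(2,1)$ and $(3,1)$.

\begin{theorem}\label{th:main}
Let $n=3$ or $4$. Every arithmetic group with a free algebra of modular forms is equivalent to a subgroup of $\Orth_r(M)$ for one of the $16$ lattices $M$ in Table \ref{tab:main}. Conversely, each of these groups $\Orth_r(M)$ is arithmetic and has a free algebra with generators of the listed weights. They are pairwise inequivalent, and each is maximal among arithmetic groups generated by reflections.
\end{theorem}

\begin{table}[ht]
\caption{The maximal groups $\Orth_r(M)$ and the weights of their generators.}\label{tab:main}
$$
\begin{array}{ll|ll}
n=3&\text{weights}&n=4&\text{weights}\\ \hline
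2U\oplus A_1&4,6,10,12&2U\oplus A_2&4,6,10,12,18\\
U\oplus U(2)\oplus A_1&2,4,6,8&U\oplus U(2)\oplus A_2&2,4,6,8,10\\
2U(2)\oplus A_1&4,4,6,6&2U(2)\oplus A_2&4,4,6,6,6\\
U\oplus U(3)\oplus A_1&1,3,4,6&U\oplus U(3)\oplus A_2&1,4,6,9,12\\
2U(3)\oplus A_1&2,4,4,6&U\oplus U(6)\oplus A_2\ (*)&2,2,4,4,6\\
U\oplus K_3&2,4,6,10&2U\oplus 2A_1&4,6,8,10,12\\
U(2)\oplus K_3\ (*)&2,4,6,6&U\oplus U(2)\oplus 2A_1&2,4,6,8,12\\
U(3)\oplus K_3\ (*)&2,4,4,6&U\oplus K_4\ (*)&2,3,4,5,6
\end{array}
$$
\end{table}

The four algebras marked $(*)$ appear to be new. The first five on the left and the first four on the right are due to several authors, beginning with Igusa, and are recorded with references in \cite[Table 1]{WW23}. For $2U\oplus2A_1$ see the $B_2$ case of \cite{WW20}. The group of $U\oplus K_3$ is an extension of Kitayama's group, and $U\oplus U(2)\oplus 2A_1$ is studied in \cite[\S 9]{WW23}. We include short proofs for these two but do not count them as new.

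The next theorem holds in all dimensions. Its second part says that the list \eqref{eq:eight} cannot be enlarged.

\begin{theorem}\label{th:all}
Let $n\geq 3$.
\begin{enumerate}
\item A rational quadratic space of signature $(n,2)$ carries an arithmetic group with a free algebra if and only if it is similar to the rational span of $U\oplus K_3$, of $U\oplus K_4$, or of $2U\oplus R$, where $R$ is the lattice of an irreducible root system of rank at most $8$.
\item Let $L$ be even and positive definite. Some finite index subgroup of $\Orth^+(2U\oplus L)$ has a free algebra if and only if $L$ is one of the lattices \eqref{eq:eight} or one of
$$
A_l\ (1\leq l\leq7),\quad D_l\ (4\leq l\leq 8),\quad E_6,\ E_7,\ E_8,\quad 2A_1,\ 3A_1,\ 4A_1.
$$
\end{enumerate}
\end{theorem}

Our last statement was conjectured in \cite[\S 5]{Wan21a}. We deduce it from Gurjar's conjecture, proved in the recent preprints \cite{FC26,LS26}. The two theorems above do not depend on these preprints.

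\begin{theorem}\label{th:over}
Let $\Gamma'<\Gamma$ be arithmetic groups. If $M_*(\Gamma')$ is free and $\Gamma$ is generated by reflections, then $M_*(\Gamma)$ is free. Hence $\Orth^+(M)$ has a finite index subgroup with a free algebra if and only if $\Orth_r(M)$ is such a subgroup.
\end{theorem}

Both halves of Theorem \ref{th:main} rest on volumes. For a free algebra the inverse volume is the product of the weights, so it is an integer. Together with the criterion of \cite{VS17}, this leaves 16 candidates. (Volumes were used to exclude free algebras in \cite{Stu19,MO25}.) Conversely, algebraically independent forms whose weights have the right product must generate. This replaces the Jacobian criterion used in \cite{Wan21b}, and no Borcherds products are needed. As in that paper, we construct generators as additive lifts.

Section \ref{sec:prelim} collects the tools. In \S\ref{sec:free} we construct the free algebras, and in \S\ref{sec:class} we prove the three theorems.

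\section{Preliminaries}\label{sec:prelim}

\subsection{Volumes and a sufficient condition}
For a finitely generated graded domain $A$ of Krull dimension $d$ with $A_0=\CC$, put
$$
v(A)=\lim_{t\to1^-}(1-t)^d\sum_k(\dim A_k)\,t^k .
$$
We write $w(\Gamma)=1/v(M_*(\Gamma))$ and $w(M)=w(\Orth^+(M))$. By \cite{BB66}, $\Spec M_*(\Gamma)$ is normal of dimension $n+1$, and it contains $\cA(M)/\Gamma$ with a complement of dimension at most 2. If $\Gamma'<\Gamma$ has finite index, then $M_*(\Gamma')$ is finite of rank $[\Gamma:\Gamma']$ over $M_*(\Gamma)$. Hence
\begin{equation}\label{eq:index}
w(\Gamma)=[\Gamma:\Gamma']\,w(\Gamma').
\end{equation}
For a free algebra, $w(\Gamma)$ is the product of the weights. So \emph{$w(M)$ is an integer whenever $\Orth^+(M)$ has a finite index subgroup with a free algebra}. The cases $A_1$, $G_2$, $B_2$ of \cite{WW20} concern the full group $\Orth^+(M)$ and give
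\begin{equation}\label{eq:base}
w(2U\oplus A_1)=2880,\qquad w(2U\oplus A_2)=51840,\qquad w(2U\oplus 2A_1)=23040.
\end{equation}

\begin{lemma}\label{lem:criterion}
Let $F_0,\dots,F_n\in M_*(\Gamma)$ be algebraically independent forms of weights $k_i$. If $\prod k_i=w(\Gamma)$, then they generate $M_*(\Gamma)$.
\end{lemma}

\begin{proof}
Let $G\in M_k(\Gamma)$ with $k>0$. The relations among $F_0,\dots,F_n,G$ form a homogeneous prime ideal of height one. It is generated by one relation $P(F_0,\dots,F_n)G^m+\cdots=0$ of degree $m\geq1$ in $G$. If $P$ has weight $h$, then
$$
\frac{mk+h}{k\prod k_i}=v(\CC[F_0,\dots,F_n,G])\leq v(M_*(\Gamma))=\frac1{\prod k_i}.
$$
Therefore $m=1$ and $h=0$, and $G$ is a polynomial in the $F_i$.
\end{proof}

\begin{lemma}\label{lem:mirror}
Let $n\geq4$, let $r\in M$ with $Q(r)>0$, and put $M'=r^\perp$. Let $\Gamma_r<\Orth^+(M')$ be the image of the stabilizer of $\{\pm r\}$ in $\Gamma$. Then $M_*(\Gamma_r)$ is the normalization of the restriction of $M_*(\Gamma)$ to the mirror $\cA(M')$.
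\end{lemma}

\begin{proof}
The inclusion of the mirror extends to the Baily--Borel compactifications. So the restricted forms of positive weight have no common zero on the compactification for $\Gamma_r$, and $M_*(\Gamma_r)$ is finite over the ring they generate. A very general point of the mirror lies on no other $\Gamma$-translate of the mirror. Hence $\cA(M')/\Gamma_r\to\cA(M)/\Gamma$ is birational onto its image.
\end{proof}

\subsection{Standard lattices}
Write $M_p=M\otimes\ZZ_p$. We call $M$ \emph{standard} if, for each prime $p$, the lattice $M_p$ is the sum of a maximal even lattice and some number $j=j_p$ of copies of $U(p)$. These are the lattices attached to vertices in Bruhat--Tits theory; we give direct arguments for the facts we need. By the uniqueness of maximal lattices \cite[\S 91]{OM63},
$$
M_p\cong (m-j)U\oplus jU(p)\oplus\Lambda ,
$$
where $m$ is the Witt index of $M\otimes\QQ_p$ and $\Lambda$ is the maximal even lattice in its anisotropic kernel.

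For any even lattice $M$ and a fixed $p$, put
$$
M^+=\{x\in M:(x,M)\subset p\ZZ,\ Q(x)\in p\ZZ\},\qquad E_0=M/M^+,\qquad E_1=M^+/pM .
$$
The forms $Q$ and $Q/p$ make $E_0$ and $E_1$ quadratic spaces over $\FF_p$. A vector or subspace is \emph{singular} if the quadratic form vanishes on it. Dividing by $p$ turns a singular subspace of $E_1$ into an even overlattice of $M$, and singular lines give all even overlattices of index $p$.

Let $M$ be standard. Then $E_0$ is the sum of $m-j$ hyperbolic planes and an anisotropic space, say of dimension $a$. Likewise $E_1$ is the sum of $j$ hyperbolic planes and an anisotropic space of dimension $b$. We call $(m,a,b)$ the \emph{type} of $M\otimes\QQ$ at $p$. The lattice
$$
M^{(p)}=M^+(1/p)
$$
is standard, with $E_0$ and $E_1$ interchanged. So $j_p$ becomes $m-j_p$, while $j_l$ is unchanged for $l\neq p$. Applying the operation twice gives $(pM)(1/p^2)$, so $\Orth(M^{(p)})=\Orth(M)$.

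\begin{lemma}\label{lem:standard}
Every arithmetic group preserves a standard lattice in its quadratic space.
\end{lemma}

\begin{proof}
Choose $M$ maximal among the invariant even lattices. The singular vectors in the radical of the bilinear form of $E_1$ form an invariant subspace, which is zero by maximality. So every singular line of $E_1$ lies in a hyperbolic plane. By Hensel's lemma this plane lifts to a copy of $U(p)$ in $M_p^+$. It splits off from $M_p$, because $(M_p^+,M_p)\subset p\ZZ_p$. We repeat this with the complement until its space $E_1$ is anisotropic. The remaining lattice is then maximal.
\end{proof}

The sum of $j$ hyperbolic planes and an anisotropic space of dimension $a$ over $\FF_p$ has
$$
\nu(j,a)=\frac{(p^j-1)(p^{j+a-1}+1)}{p-1}
$$
singular lines.

\begin{lemma}\label{lem:lambda}
The standard lattices in a given space $V$ with given $(j_p)$ form one orbit under $\Orth^+(V)$. If $M$ is one of them and $M_0\subset V$ is a maximal even lattice, then
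$$
w(M)=\frac{w(M_0)}{\prod_p\lambda_p(j_p)},\qquad \lambda_p(j)=\prod_{i=0}^{j-1}\frac{\nu(m-i,a)}{\nu(i+1,b)} .
$$
\end{lemma}

\begin{proof}
These lattices form one genus. Each $M_p$ has a summand $U$ or $U(p)$, so its spinor norms include all units. The first claim follows from strong approximation \cite[\S\S 102, 104]{OM63}.

Consider pairs $M'\subset M$ of standard lattices of index $p$, with invariants $i+1$ and $i$ at $p$. By the splitting in the preceding proof, the lattices $M$ containing a given $M'$ correspond to the $\nu(i+1,b)$ singular lines of $E_1(M')$. Passing to $M^{(p)}$, we see that a given $M$ contains $\nu(m-i,a)$ lattices $M'$. Sum $1/w(\Orth^+(M)\cap\Orth^+(M'))$ over the $\Orth^+(V)$-orbits of pairs. By \eqref{eq:index} the sum equals both $\nu(m-i,a)/w(M)$ and $\nu(i+1,b)/w(M')$.
\end{proof}

We shall need the following values.
\begin{equation}\label{eq:lambda}
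\begin{array}{c|ccc}
(m,a,b)&\lambda_p(1)&\lambda_p(2)&\lambda_p(3)\\ \hline
(2,1,0)&(p+1)(p^2+1)/2&(p^2+1)/2\\
(1,2,1)&(p^2+1)/(p+1)\\
(3,0,0)&(p^2+1)(p^2+p+1)/2&\lambda_p(1)&1\\
(2,2,0)&(p+1)(p^3+1)/2&(p^2+1)(p^2-p+1)/2\\
(2,1,1)&p^2+1&1\\
(1,2,2)&1
\end{array}
\end{equation}

\subsection{Zero-dimensional cusps}
Since $n\geq3$, the lattice $M$ contains a primitive isotropic vector $e$. The stabilizer $\Gamma_e$ acts on the lattice $e^\perp/\ZZ e$ of signature $(n-1,1)$, and hence on hyperbolic space of dimension $n-1$. If $M_*(\Gamma)$ is free, its spectrum is smooth over this cusp. The smoothness criterion of Vinberg and Shvartsman then gives the following.

\begin{theorem}[see \cite{VS17}]\label{th:VS}
If $M_*(\Gamma)$ is free, then for every $e$ the image of $\Gamma_e$ in $\Orth(e^\perp/\ZZ e)$ is a reflection group whose chamber is a simplex of finite volume. In particular $n\leq10$.
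\end{theorem}

Let $M=U\oplus K$, and let $C$ be a component of the negative cone of $K\otimes\RR$. A modular form for the discriminant kernel $\widetilde{\Orth}^+(M)$ has a Fourier expansion $\sum a(\lambda)\mathbf q^\lambda$ over $\lambda\in K^\vee\cap\overline C$. The following fact is standard in the invariant theory of root systems; compare \cite{Loo80,VS17}.

\begin{lemma}\label{lem:local}
Suppose that $K$ is anisotropic and has a basis $r_1,\dots,r_n$ with $\sigma_{r_i}\in\Orth(K)$ and $(r_i,r_j)\leq0$ for $i\neq j$, whose dual basis $\omega_1,\dots,\omega_n$ lies in $C$. Let $\cR$ be the ring of formal Fourier series invariant under $W=\latt{\sigma_{r_1},\dots,\sigma_{r_n}}$, and let $\fm$ be the ideal of series without constant term.

Let $F_0,\dots,F_n$ be modular forms of positive weights $k_i$ with expansions in $\cR$, where $F_0$ has constant term $1$. If the series $F_i/F_0^{k_i/k_0}$, $1\leq i\leq n$, are linearly independent modulo $\CC+\fm^2$, then $F_0,\dots,F_n$ are algebraically independent.
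\end{lemma}

\begin{proof}
The $\omega_i$ span a fundamental cone for $W$. So each orbit of exponents contains a unique vector $\sum m_i\omega_i$ with all $m_i\geq0$, and this is the unique vector of least height $-(\lambda,\sum\omega_i)$ in the orbit. Let $S_i$ be the orbit sum of $\mathbf q^{\omega_i}$. Then $\prod S_i^{m_i}$ is the orbit sum for $\sum m_i\omega_i$ plus orbit sums of greater height. Hence $\cR=\CC[[S_1,\dots,S_n]]$. After subtracting constants, the $n$ given series are coordinates of this ring. Thus the $F_i$ satisfy no homogeneous relation.
\end{proof}

\subsection{Additive lifts}
Let $D$ be a discriminant form of even signature. A \emph{form for $D$} is a holomorphic vector-valued modular form with components $\sum_{t\geq0}c(t,\gamma)q^t$, $\gamma\in D$, for the Weil representation. We normalize the representation so that the theta series of a positive definite even lattice is a form for its discriminant form. If $f$ has weight $\kappa$, then its Serre derivative
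$$
\partial f=12\,q\,df/dq-\kappa E_2f
$$
has weight $\kappa+2$. For $0\leq t<1$, the operator $\partial$ multiplies $c(t,\gamma)$ by $12t-\kappa$, while multiplication by the Eisenstein series $E_4$ leaves it unchanged.

\begin{theorem}[see Theorem 14.3 in \cite{Bor98}]\label{th:lift}
Let $M=U\oplus K$ have signature $(4,2)$, and let $f$ be a form of weight $k-1\geq1$ for $D=(K^\vee/K,-Q)$. Then
$$
\Lift(f)=-\frac{B_k}{2k}c(0,0)+\sum_{0\neq\lambda\in K^\vee\cap\overline C}\ \sum_{d\geq1}d^{k-1}c(-Q(\lambda),\lambda)\,\mathbf q^{d\lambda}
$$
is a modular form of weight $k$ for the subgroup of $\Orth^+(M)$ which fixes $f$. Here $B_k$ is the Bernoulli number.
\end{theorem}

To produce inputs of low weight we use a known invariant of the Weil representation (see \cite{MS22}). Let $E$ be the non-split quadratic space of dimension 4 over $\FF_p$, viewed as a discriminant form of signature 4. Put $\varepsilon(0)=p-1$, put $\varepsilon(x)=-1$ for singular $x\neq0$, and put $\varepsilon(x)=0$ otherwise.

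\begin{lemma}\label{lem:T}
If $D_1(-1)\oplus D_2\cong E$, then
$$
(T_pf)_{(y,z)}=\sum_{x\in D_1}\varepsilon(x,y)f_{(x,z)}
$$
takes forms for $D_1\oplus D'$ to forms of the same weight for $D_2\oplus D'$.
\end{lemma}

\begin{proof}
It suffices to check that $\varepsilon$ is invariant under the Weil representation of $E$. It is supported on singular vectors. The number of singular lines orthogonal to $y\in E$ is $p^2+1$, $1$ or $p+1$, according as $y$ is zero, non-zero and singular, or non-singular. Therefore $\sum_x\varepsilon(x)e^{2\pi i(x,y)}=-p^2\varepsilon(y)$, which is the required identity in signature 4.
\end{proof}

We write $\mathsf u$ and $\mathsf v$ for the hyperbolic and the anisotropic plane over $\FF_2$. The operator $T_2$ replaces either one by the other.

\section{Free algebras of modular forms}\label{sec:free}
In this section we treat the six entries of Table \ref{tab:main} which are not quoted from \cite{WW20} and \cite[Table 1]{WW23}. Whenever $\Orth^+(M)$ has a free algebra, it equals $\Orth_r(M)$.

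\subsection{Restrictions of known algebras}

\begin{theorem}\label{th:restr}
For $M'=U\oplus K_3$, $U(2)\oplus K_3$ and $U\oplus U(2)\oplus2A_1$, the algebra $M_*(\Orth^+(M'))$ is free, with the weights in Table \ref{tab:main}.
\end{theorem}

\begin{proof}
By \cite[Tables 1 and 2]{WW23}, the following algebras are free.
$$
\begin{array}{l|l|l}
M&\text{weights for }\widetilde{\Orth}^+(M)&\text{weights for }\Orth_r(M)\\ \hline
U\oplus U(2)\oplus A_2&2,4,4,5,6&2,4,6,8,10\\
2U(2)\oplus A_2&2,2,2,2,3&4,4,6,6,6\\
U\oplus U(2)\oplus A_3&2,4,4,4,5,6&2,4,6,8,10,12
\end{array}
$$
Put $\Gamma=\Orth_r(M)$. Choose generators for the discriminant kernel on whose span $G=\Gamma/\widetilde{\Orth}^+(M)$ acts linearly. The image of an orthogonal reflection fixes a divisor, so it is trivial or a linear reflection. Thus $G$ is a product, over the weights, of groups generated by reflections of order two. Comparing the two columns, we find that $G$ acts on the generator of odd weight by $\pm1$. On the other generators it acts as $W(A_1)$ in weight 4, as $W(A_2)\times W(A_2)$ in weight 2, and as $W(A_2)$ in weight 4, respectively. The reflection of the odd generator is induced by $-1\in\Orth^+(M)$.

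In the first two rows let $r$ be a vector of norm 4 in a summand $U(2)$. Then $r^\perp$ is $U\oplus K_3$ or $U(2)\oplus K_3$. Since $\sigma_r$ acts non-trivially on the 2-part of $M^\vee/M$, it differs from $\pm1$ in $G$. So it is a reflection in $W(A_1)$, or in one factor $W(A_2)$. In the third row let $r$ be a vector of norm 4 in $A_3$, so that $r^\perp=U\oplus U(2)\oplus 2A_1$. Now $\sigma_r$ acts on $M^\vee/M$ as $-1$, so it is the reflection of the odd generator.

In each case the mirror maps onto a dense subset of the fixed hyperplane of $\sigma_r$. The image of this hyperplane in $\Spec M_*(\Gamma)$ is as follows.
\begin{itemize}
\item In the first row it is the zero set of a generator of weight 8.
\item In the second row it is the product of a cuspidal cubic, whose parameter has weight 2, with an affine space of weights $4,6,6$.
\item In the third row it is the zero set of a generator of weight 10.
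\end{itemize}
By Lemma \ref{lem:mirror}, $M_*(\Gamma_r)$ is free with the asserted weights.

It remains to show that $\Gamma_r=\Orth^+(M')$. In the first row $\Gamma=\Orth^+(M)$ by \cite{WW23}. The lattice $M$ is obtained by gluing $M'$ to $\ZZ r$ along the unique element of order 2 of $M'^\vee/M'$. So every isometry of $M'$ extends to $M$, and the claim follows. In particular $w(U\oplus K_3)=480$.

The lattice $U\oplus K_3$ is maximal, of type $(1,2,1)$ at 2 and at 3. The maximal lattice $2U\oplus 2A_1$ has type $(2,1,1)$ at 2. Lemma \ref{lem:lambda} and \eqref{eq:base} give
\begin{equation}\label{eq:wK3}
w(U(2)\oplus K_3)=288,\qquad w(U(3)\oplus K_3)=192,\qquad w(U\oplus U(2)\oplus2A_1)=4608.
\end{equation}
As $288=2\cdot4\cdot6\cdot6$ and $4608=2\cdot4\cdot6\cdot8\cdot12$, the other two cases follow from \eqref{eq:index}.
\end{proof}

\subsection{The \texorpdfstring{$U\oplus U(6)\oplus A_2$}{U+U(6)+A2} case}
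Let $K=U(6)\oplus A_2$ and $M=U\oplus K$. Let $e_1,e_2$ be the isotropic basis of $U(6)$. We write $\lambda=(a,b,\ell)$ for $(ae_1-be_2)/6+\ell\in K^\vee$, so that
$$
-Q(\lambda)=ab/6-Q(\ell).
$$
We have $(K^\vee/K,-Q)=\mathsf u\oplus D_3$, where $D_3$ has dimension 3 over $\FF_3$ and signature 6. We construct two forms of weight 1 for it.
\begin{enumerate}
\item The theta series of $A_2$ has the components $1+O(q)$ and, twice, $3q^{1/3}+\cdots$. Apply $T_3$ to get a form for $D_3$. Tensor it with the invariant of $\mathsf u$ given by the sum of the characteristic functions of its two singular lines. Call the result $\phi$.
\item The lattice $A_2(2)$ has discriminant form $\mathsf v\oplus\ZZ/3$. For $x,y\neq0$, the components of its theta series at $(0,0)$, $(x,0)$, $(0,y)$, $(x,y)$ begin with $1$, $2q^{1/2}$, $3q^{2/3}$, $q^{1/6}$. Apply $T_2$ to replace $\mathsf v$ by $\mathsf u$. For each of the four singular lines $H\subset D_3$, pull the result back along $H^\perp\to H^\perp/H\cong\ZZ/3$ and extend it by zero to $D_3$. Let $\psi$ be the sum of these four forms.
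\end{enumerate}
Both forms are invariant under $\Orth(K^\vee/K)$. Let $\mu,\alpha\in A_2^\vee$ be any vectors with $Q(\mu)=1/3$ and $Q(\alpha)=1$. The definitions give the following coefficients $c(-Q(\lambda),\lambda)$. For $c_3$ we use that a vector of $D_3$ of value $2/3$ is orthogonal to two singular lines.
$$
\begin{array}{c|cccccc}
&c_0&c_1&c_2&c_3&c_4&c_5\\
\lambda&(0,0,0)&(1,0,0)&(2,0,0)&(1,1,0),\,(3,1,\mu)&(2,2,\mu),\,(4,2,\alpha)&(3,3,\alpha)\\
-Q(\lambda)&0&0&0&1/6&1/3&1/2\\ \hline
\phi&4&-1&-2&0&-12&0\\
\psi&4&-1&1&-6&0&-24
\end{array}
$$
Let $F_2$, $G_2$, $F_4$, $G_4$, $F_6$ be the lifts of $\phi$, $\psi$, $\partial\phi$, $\partial\psi$, $E_4\phi$, normalized to have constant term 1. They lie in $M_*(\Orth^+(M))$.

The orthogonal complement of $r=e_1+e_2$ is $M'=U\oplus K'$ with $K'=\latt{-12}\oplus A_2$. Since $M'\cong(U(3)\oplus K_3)^{(3)}$, it has the same orthogonal group as $U(3)\oplus K_3$.

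\begin{theorem}\label{th:U6}
\leavevmode
\begin{enumerate}
\item The algebra $M_*(\Orth^+(M'))$ is freely generated by the restrictions of $F_2,F_4,G_4,F_6$.
\item The algebra $M_*(\Orth^+(M))$ is freely generated by $F_2,G_2,F_4,G_4,F_6$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) As in the preceding proof, $M'$ is glued to $\ZZ r$ along the unique element of order 2 of its discriminant group. So its isometries extend to $M$, and the restrictions lie in $M_*(\Orth^+(M'))$. By \eqref{eq:wK3} we have $w(M')=192=2\cdot4\cdot4\cdot6$. By Lemma \ref{lem:criterion}, it is enough to prove that the four restrictions are algebraically independent.

Write $(x,\ell)$ for $x(e_1-e_2)/12+\ell\in K'^\vee$, so that $-Q(x,\ell)=x^2/24-Q(\ell)$. Restriction sends the exponent $(a,b,\ell)$ to $(a+b,\ell)$. Hence a lift of weight $k$ restricts to a series with constant term $-B_kc_0/(2k)$ and
$$
a(1,0)=2c_1,\quad a(2,0)=2^kc_1+2c_2+c_3,\quad a(4,\mu)=2c_3+c_4,\quad a(6,\alpha)=2c_4+c_5 .
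$$
After normalization we obtain
$$
\begin{array}{c|rrrr}
&a(1,0)&a(2,0)&a(4,\mu)&a(6,\alpha)\\ \hline
F_2&12&48&72&144\\
F_4&-120&-1200&2160&4320\\
G_4&-120&-480&720&7200\\
F_6&252&8568&1512&3024
\end{array}
$$

Two simple roots of the root system of type $G_2$ in $A_2$, together with a vector $\pm(12,6\mu)$, form a basis of $K'$ with Gram matrix
\begin{equation}\label{eq:246}
\begin{pmatrix}2&-3&0\\-3&6&-6\\0&-6&12\end{pmatrix}.
\end{equation}
Their mirrors bound the compact triangle with angles $\pi/2,\pi/4,\pi/6$, so Lemma \ref{lem:local} applies. The reflections in the vectors $(2,\mu)$ show that $(1,0)$, $(3,\mu)$ and $(5,\alpha)$ lie in one $W$-orbit. Up to order, the only decompositions of our exponents into two non-zero vectors of the cone are
\begin{gather*}
(2,0)=(1,0)+(1,0),\qquad (4,\mu)=(1,0)+(3,\mu),\\
(6,\alpha)=(1,0)+(5,\alpha)=(3,\mu')+(3,\mu''),
\end{gather*}
where $\mu',\mu''$ are the two minimal vectors of $A_2^\vee$ with sum $\alpha$. So on $\fm^2$ the four coefficients are proportional to $(0,1,2,4)$, and the map
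$$
\delta=\bigl(a(1,0),\ a(4,\mu)-2a(2,0),\ a(6,\alpha)-2a(4,\mu)\bigr)
$$
vanishes on $\CC+\fm^2$. In particular $\delta(fg)=\delta(f)+\delta(g)$ for series with constant term 1. The table gives
\begin{gather*}
\delta(F_4/F_2^2)=-144\,(1,-32,0),\qquad \delta(F_6/F_2^3)=216\,(1,-72,0),\\
\delta(G_4/F_2^2)=-144\,(1,-12,-40).
\end{gather*}
These vectors are linearly independent, which proves (1).

(2) The form $F_2-G_2$ is non-zero, as its coefficient at $(1,1,0)$ shows. It has no constant term, so by (1) it vanishes on $\cA(M')$. Suppose that $F_2-G_2$, $F_2$, $F_4$, $G_4$, $F_6$ satisfy a non-trivial relation. Dividing by a power of the first form and restricting to $\cA(M')$, we contradict (1). So the five forms are algebraically independent. The maximal lattice $2U\oplus A_2$ has type $(2,2,0)$ at 2 and type $(2,1,1)$ at 3. Therefore
$$
w(M)=\frac{51840}{(27/2)\cdot10}=384=2\cdot2\cdot4\cdot4\cdot6,
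$$
and Lemma \ref{lem:criterion} applies.
\end{proof}

\subsection{The \texorpdfstring{$U\oplus K_4$}{U+K4} case}
Let $M=U\oplus K_4$. We have $\det K_4=-28$. Splitting off the first two basis vectors over $\ZZ_2$ gives $K_4\otimes\ZZ_2\cong A_2\oplus A_2(2)$, which is anisotropic. The dual basis $\omega_1,\dots,\omega_4$ of $K_4$ has Gram matrix
$$
-\frac1{14}\begin{pmatrix}4&10&6&8\\10&4&8&6\\6&8&2&5\\8&6&5&2\end{pmatrix}.
$$
So the $\omega_i$ lie in one component $C$ of the negative cone, and Lemma \ref{lem:local} applies. We have
$$
-Q(\omega_1)=-Q(\omega_2)=\tfrac17,\qquad -Q(\omega_3)=-Q(\omega_4)=\tfrac1{14}.
$$
Thus $(K_4^\vee/K_4,-Q)=\mathsf v\oplus D_7$, where $D_7$ is $\ZZ/7$ with the form $x^2/7$, and $M$ is maximal. The vectors $\omega_1+\omega_2$ and $2(\omega_3+\omega_4)$ lie in $K_4$. Hence $\omega_1,\omega_2$ have opposite classes in $D_7$, and so do $\omega_3,\omega_4$.

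\begin{lemma}\label{lem:1440}
We have $w(U\oplus K_4)=1440$.
\end{lemma}

\begin{proof}
We compare with $2U\oplus A_2$. For both lattices, each localization has the form $N_0\oplus N_1(p)$ with $N_0,N_1$ even unimodular. Let $s$ be the rank of $N_1$. For $N$ of rank $\rho$ put $\beta(N)=|\Orth(N/pN)|\,p^{-\rho(\rho-1)/2}$. By Hirzebruch--Mumford proportionality and Siegel's formula, with the local densities given in \cite{GHS07},
$$
\frac1{w}=c\prod_p\frac{2\,p^{s(6-s)/2}}{\beta(N_0)\beta(N_1)},
$$
where the constant $c$ is the same for both lattices. Let $d=3$ for $2U\oplus A_2$ and $d=7$ for $M$, and divide the factor at $p$ by the Euler factor of $\zeta(2)\zeta(4)L(3,\chi_{-d})$. The quotient is 1 if $s=0$, and it is $p^{5/2}/2$ if $p=d$. For $M$ at $p=2$ we have $N_0=U\oplus A_2$ and $N_1=A_2$, and the quotient is
$$
\frac{2\cdot2^4}{(120/64)\cdot(6/2)}\cdot\frac34\cdot\frac{15}{16}\cdot\frac78=\frac72 .
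$$
Now $3^{5/2}L(3,\chi_{-3})=4\pi^3/9$ and $7^{5/2}L(3,\chi_{-7})=32\pi^3/7$. Hence $w(2U\oplus A_2)/w(M)=\frac{72}{7}\cdot\frac72=36$, and the claim follows from \eqref{eq:base}.
\end{proof}

Let $\mathfrak o=\ZZ[\varpi]$ with $\varpi=(1+\sqrt{-7})/2$, equipped with the quadratic form $|x|^2/14$. It is the dual of the even lattice $2\sqrt{-7}\,\mathfrak o$, whose discriminant form is $\mathsf u\oplus D_7$. Take the theta series of this lattice with the harmonic polynomials $1$ and $\operatorname{Re}x$, and apply $T_2$. We obtain forms $\phi$ of weight 1 and $\psi$ of weight 2 for $\mathsf v\oplus D_7$. Both are invariant under $\Orth(\mathsf v)$.

The operator $T_2$ attaches the sign $-1$ to every $x\notin2\mathfrak o$. The elements of norm 1 are $\pm1$. Those of norm 2 are $\pm\varpi$ and $\pm\bar\varpi$, and $\varpi\equiv\bar\varpi$ modulo $\sqrt{-7}$. So the coefficients $c(-Q(\lambda),\lambda)$ are as follows, where $\epsilon,\epsilon'\in\{\pm1\}$.
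$$
\begin{array}{c|ccccc}
\lambda&0&\omega_1&\omega_2&\omega_3&\omega_4\\ \hline
\phi&1&-2&-2&-1&-1\\
\psi&0&\epsilon&-\epsilon&\epsilon'&-\epsilon'
\end{array}
$$

\begin{theorem}\label{th:K4}
The group $\Orth_r(U\oplus K_4)$ is the subgroup of $\Orth^+(U\oplus K_4)$ acting trivially on $D_7$. Its algebra of modular forms is freely generated by the additive lifts of $\phi$, $\psi$, $\partial\phi$, $\partial\psi$, $E_4\phi$, which have weights $2,3,4,5,6$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the subgroup acting trivially on $D_7$. Denote the lifts by $F_2,\dots,F_6$, and normalize those of even weight to have constant term 1. They lie in $M_*(\Gamma)$. Since $\Orth^+(M)=\Gamma\times\{\pm1\}$, Lemma \ref{lem:1440} gives $w(\Gamma)=720=2\cdot3\cdot4\cdot5\cdot6$.

Every non-zero exponent has $-Q\geq1/14$. By the reverse triangle inequality, a sum of two of them has $-Q\geq4/14$. So the map $\delta=(a(\omega_1),\dots,a(\omega_4))$ vanishes on $\CC+\fm^2$. Theorem \ref{th:lift} gives
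$$
\delta(F_2)=24\,(2,2,1,1),\quad \delta(F_4)=\tfrac{240}{7}(10,10,-1,-1),\quad \delta(F_6)=504\,(2,2,1,1).
$$
Consequently
\begin{align*}
\delta(F_4/F_2^2)&=\tfrac{576}{7}(3,3,-1,-1),&\delta(F_3/F_2^{3/2})&=(\epsilon,-\epsilon,\epsilon',-\epsilon'),\\
\delta(F_6/F_2^3)&=432\,(2,2,1,1),&\delta(F_5/F_2^{5/2})&=-\tfrac27(\epsilon,-\epsilon,4\epsilon',-4\epsilon').
\end{align*}
These four vectors are linearly independent. By Lemmas \ref{lem:local} and \ref{lem:criterion}, the five lifts freely generate $M_*(\Gamma)$.

In particular $\Gamma$ is generated by reflections. An element of $-\Gamma$ changes the signs of both $F_3$ and $F_5$. It fixes no divisor in $\Spec M_*(\Gamma)$, so it is not a reflection. Thus $\Gamma=\Orth_r(M)$.
\end{proof}

\section{The classification}\label{sec:class}

\subsection{The rational quadratic spaces}

\begin{proof}[Proof of Theorem \ref{th:all} (1)]
Suppose that $V$ carries a group with a free algebra. Write $V=(U\otimes\QQ)\oplus V'$. By Theorem \ref{th:VS}, a simplex reflection group acts rationally on $V'$.

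Suppose first that the simplex has an ideal vertex $f$. This vertex is rational, and the walls through it form a connected affine diagram. So an irreducible Weyl group of rank $n-2\leq8$ acts rationally on $f^\perp/\QQ f$. Its invariant form is unique up to a scalar. Hence $V$ is similar to $(2U\oplus R)\otimes\QQ$ with $R$ as in the statement.

Suppose next that the simplex is compact. Then $V'$ is anisotropic, so $n\leq4$. Let $\pi/m_{ij}$ be the dihedral angles. The walls have rational normals. Therefore $m_{ij}\in\{2,3,4,6\}$, and the product of the numbers $2\cos(\pi/m_{ij})$ along a cycle of the diagram is rational. Since the diagram is connected, it determines $V'$ up to similarity.

For $n=3$ the possible triangles are $(2,4,6)$, $(2,6,6)$, $(3,4,4)$ and $(3,6,6)$. Repeated bisection shows that the groups of the last three are subgroups of the group of the first. So $V'$ is similar to the span of \eqref{eq:246}, and thus to $K_3\otimes\QQ$. For $n=4$ there are nine compact tetrahedra \cite[\S 6.9]{Hum90}. Those without a label 5 are the cycles $(3,3,3,4)$ and $(3,4,3,4)$. The first has an irrational cyclic product, and the second gives $K_4$.

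Conversely, the spaces $(2U\oplus R)\otimes\QQ$ carry free algebras by \cite{WW20,HU22}; note that $A_8\otimes\QQ\cong E_8\otimes\QQ$. The other two spaces do so by Theorems \ref{th:restr} and \ref{th:K4}.
\end{proof}

\subsection{The maximal groups}

\begin{proof}[Proof of Theorem \ref{th:main}]
The 16 algebras are free by \S\ref{sec:free} and the results quoted after Table \ref{tab:main}. The weights distinguish the groups, except for the two with weights $2,4,4,6$. Those two have different Witt indices.

\emph{Completeness.} Let $M_*(\Gamma)$ be free. Then $\Gamma$ is generated by reflections, so Lemma \ref{lem:standard} gives a standard lattice $M$ with $\Gamma<\Orth_r(M)$. By Theorem \ref{th:all} (1), we may assume that $V=M\otimes\QQ$ contains one of the following maximal lattices $M_0$.
$$
\begin{array}{c|ccccc}
M_0&2U\oplus A_1&U\oplus K_3&2U\oplus A_2&2U\oplus2A_1&U\oplus K_4\\ \hline
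w(M_0)&2880&480&51840&23040&1440
\end{array}
$$
Each value has the form $2^x3^y\cdot5$. The number $w(M)=w(M_0)/\prod\lambda_p(j_p)$ is an integer. The factors $\lambda_p$ occurring below have only 2 and 3 in their denominators. Hence
\begin{equation}\label{eq:cond}
\text{the numerator of $\textstyle\prod\lambda_p(j_p)$ is divisible neither by $25$ nor by a prime $\geq7$.}
\end{equation}

Let $n=3$. The type is $(2,1,0)$ at every prime, except that $U\oplus K_3$ has type $(1,2,1)$ at 2 and 3. If $j_p>0$, then by \eqref{eq:lambda} the odd part of $p^2+1$ divides the numerator of $\lambda_p(j_p)$. This odd part is prime to 3. It equals 5 for $p=2,3$, and it exceeds 5 otherwise. By \eqref{eq:cond}, at most one $j_p$ is non-zero, and then $p\leq3$. This leaves the eight lattices on the left of Table \ref{tab:main}.

Let $n=4$, and put $d=3,4,7$ for the three lattices $M_0$. The type is $(3,0,0)$, $(2,2,0)$ or $(2,1,1)$, according as $p$ is split, inert or ramified in $\QQ(\sqrt{-d})$. The one exception is the type $(1,2,2)$ for $d=7$, $p=2$. These fields have class number one, so a split or ramified prime $p$ is a norm. For such $p$ we have $V(1/p)\cong V$ by the Hasse--Minkowski theorem. Replacing $M$ by $M^{(p)}$ if necessary, we may assume that $j_p\leq m/2$ at these primes. In particular $j_2=0$ for $d=7$.

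If $p$ is unramified and $j_p>0$, the numerator of $\lambda_p(j_p)$ is divisible by $p^2+p+1$ in the split case and by $p^2-p+1$ in the inert case. These numbers are never divisible by 2, 5 or 9. So \eqref{eq:cond} forces $p=2$ to be inert, which means $d=3$. The factors still allowed are
$$
d=3:\ \lambda_2\in\{1,\tfrac{27}2,\tfrac{15}2\},\ \lambda_3\in\{1,10\};\qquad
d=4:\ \lambda_2\in\{1,5\};\qquad d=7:\ \lambda_7\in\{1,50\}.
$$
Condition \eqref{eq:cond} excludes $\frac{15}{2}\cdot10$ and $50$. This leaves the eight lattices on the right of Table \ref{tab:main}.

\emph{Maximality.} Let $M$ be in the table and put $\Gamma=\Orth_r(M)$. By Lemma \ref{lem:standard}, it suffices to show that $M$ is the only $\Gamma$-invariant standard lattice in $V$.

Fix $p$. We claim that $E_0$ and $E_1$ have no non-zero $\Gamma$-invariant singular subspace. Suppose that $E_i$ has a singular line. Inspection of the table shows that one of the displayed summands $U(N)$, $N\geq1$, maps onto a hyperbolic plane of $E_i$. The reflection exchanging its basis vectors lies in $\Gamma$, and it moves a singular line to a line not orthogonal to it. The group $\Orth^+(M)$ is transitive on the singular lines of $E_i$. Indeed, if $E_i$ is a plane, this reflection suffices. Otherwise the Eichler transvections of $E_i$ generate a transitive group, and they lift to $\Orth^+(M)$ by strong approximation. As $\Gamma$ is normal in $\Orth^+(M)$, every singular line is moved by $\Gamma$ to a line not orthogonal to it. This proves the claim.

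Now let $N\subset V$ be a $\Gamma$-invariant standard lattice. Suppose that $N_p\not\subset M_p$, and let $t\geq1$ be minimal with $p^tN_p\subset M_p$. Applying the claim to $E_0$ and then to $E_1$, we get $p^tN_p\subset M_p^+$ and then $p^tN_p\subset pM_p$. This is a contradiction, so $N_p\subset M_p$. The image of $N_p^+$ in $E_0$ is singular, so $N_p^+\subset M_p^+$.

If $N_p\neq M_p$, choose $x\in M_p\setminus N_p$ with $px\in N_p$. Then $px$ defines a non-zero singular vector of $E_1(N)$. It lies in the radical, because $(x,N_p^+)\subset(M_p,M_p^+)\subset p\ZZ_p$. This is impossible for a standard lattice. Hence $N=M$.
\end{proof}

\subsection{Lattices containing two hyperbolic planes}

\begin{proof}[Proof of Theorem \ref{th:all} (2)]
The listed lattices carry free algebras by \cite{WW20,HU22,Wan21b}. For the converse, Theorem \ref{th:VS} shows that $\Orth(U\oplus L)$ contains a simplex reflection group of finite covolume. The chamber of a finite index reflection subgroup has at least as many facets as the chamber of the whole group \cite{FT04}. So the chambers of the full reflection group $W$ of $U\oplus L$ are simplices of finite volume.

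Let $e,f$ be the isotropic basis of $U$. We use the upper half-space model with $f$ at infinity and boundary $L\otimes\RR$. The vertical mirrors generate an irreducible affine Weyl group $W_a$. The chamber with vertex $f$ lying over an alcove of $W_a$ has exactly one non-vertical wall.

Let $r=te+\ell+sf$ be primitive with $t>0$ and $\sigma_r\in W$. Then $Q(r)$ divides $t$. The mirror of $r$ is the hemisphere with centre $\ell/t$ and squared radius $2Q(r)/t^2$. This is 2 for $t=1$ and at most 1 otherwise. Every point of $L$ is the centre of a mirror with $t=1$, and near its top this hemisphere lies above all the others. So each point of $L$ in a closed alcove gives a wall of the chamber over it. Therefore a closed alcove $A$ containing 0 contains no other point of $L$. Since the chamber has finite volume, $A$ lies in the ball $(x,x)\leq2$.

It follows that $W_a$ is transitive on $L$ and that the squared covering radius of $L$ is at most 2. The linear parts of the reflections in $W_a$ preserve $L$, so they belong to $W_a$. Thus $L=W_a\cdot0$ is the translation lattice of $W_a$. Hence $L=R(t)$, where $t$ is a positive integer and $R$ is one of the following lattices, listed with their squared covering radii \cite[Chapter 4]{CS99}.
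$$
\begin{array}{cccccc}
A_l&D_l\ (l\geq4)&E_6&E_7&E_8&lA_1\\ \hline
\lfloor(l+1)^2/4\rfloor/(l+1)&l/4&4/3&3/2&1&l/2
\end{array}
$$
The bound 2 leaves exactly the 26 lattices of the statement and $E_8(2)$.

Finally, $U\oplus E_8(2)\cong U(2)\oplus N$, where $N$ is the Nikulin lattice of rank 8 and determinant $2^6$. Indeed, both sides are 2-elementary with the same invariants \cite{Nik79}. So $2U\oplus E_8(2)$ has a cusp whose Lorentzian lattice is $U\oplus N$. The argument above applies to this cusp too, but $N$ is not among the 27 lattices just found. This excludes $E_8(2)$.
\end{proof}

\subsection{Larger reflection groups}
We use the following theorem of \cite{FC26,LS26}, conjectured by Gurjar: a normal complex variety which admits a finite surjective morphism from a smooth variety has only quotient singularities.

\begin{proof}[Proof of Theorem \ref{th:over}]
Put $Y=\Spec M_*(\Gamma)$. The morphism $\CC^{n+1}=\Spec M_*(\Gamma')\to Y$ is finite and surjective. So the germ of $Y$ at its vertex is $\CC^{n+1}/G$, for a finite linear group $G$ without reflections. Since the $\CC^*$-action contracts $Y$ to the vertex, $G$ is the fundamental group of the smooth locus of $Y$.

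Let $\cA^\circ\subset\cA(M)$ be the set of points whose stabilizer in $\Gamma$ is trivial or generated by one reflection. Then $Y^\circ=\cA^\circ/\Gamma$ is smooth, and its complement in $Y$ has codimension at least 2. The group $\Gamma$ is generated by elements with fixed points in $\cA^\circ$. Hence $\pi_1(\cA^\circ)\to\pi_1(Y^\circ)$ is surjective (see \cite{Arm68}). This map factors through $\pi_1(\cA^\circ/\Gamma')$. The latter group is trivial, because $\cA^\circ/\Gamma'$ is the complement in $\CC^{n+1}$ of a subvariety of codimension at least 2. So $Y^\circ$, and with it the smooth locus of $Y$, is simply connected. Therefore $G=1$ and $Y$ is smooth at its vertex. This means that $M_*(\Gamma)$ is free.
\end{proof}

\begin{remark}
The operation $M\mapsto M^{(p)}$ takes $2U(2)\oplus A_1$, $2U(3)\oplus A_1$ and $2U(2)\oplus A_2$ to $2U\oplus A_1(2)$, $2U\oplus A_1(3)$ and $2U\oplus A_2(2)$. So three of the groups of \cite{Wan21b} appear in Table \ref{tab:main}. That both lists have 16 members is a coincidence.
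\end{remark}

\begin{remark}
We have not listed the non-maximal groups with a free algebra. For $n=3,4$, Theorem \ref{th:main} and \eqref{eq:index} place each of them inside one of 16 explicit groups, with index dividing the product of the weights in Table \ref{tab:main}. By Theorem \ref{th:over}, a complete list would follow from a list of the minimal ones.
\end{remark}

\end{document}
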